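# Heat exchange in incomplete statistics and the failure of the zeroth law of thermodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from the entropy of incomplete statistics (IS), and without assuming that joint probabilities factorize, we calculate the heat exchanged by two finite systems that relax to their joint maximum-entropy state. Two problems are solved: whether thermal equilibrium is transitive, and how many state variables are needed to predict the direction of heat flow. For every $q>0$, $q\neq1$, any antisymmetric matrix is the matrix of heats exchanged among suitable systems of equal temperature, energy and entropy. Moreover, no finite number of continuous state variables predicts the direction of the flow. If the energy cutoff is excluded, the least such number is $1$ for $q=1/2$, is $1/(1-q)$ for $q=2/3,3/4,\ldots$, and is infinite otherwise. Finally, it is shown that no smooth, symmetric, increasing rule for composing the energy levels can restore the zeroth law.

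***Introduction.*** The zeroth law has been disputed in Wang's incomplete statistics (IS) [1] and in Tsallis' statistics [2] for many years. Wang obtained a generalized zeroth law from a nonadditive energy [3]. Huang and Chen [4] revised the expression of that energy and concluded that the ordinary zeroth law is true in IS but cannot be proved. Other authors showed that equality of the temperatures $(\partial S/\partial U)^{-1}$ fails or must be modified [5-7]. Transitive empirical temperatures have since been constructed from composition laws for the entropy and the energy [8, 9], and from a deformed counting of states [10]. However, these constructions postulate how the composite system is built from its parts, whereas the maximum-entropy principle already fixes the state of the composite. Two problems therefore remain. One is whether the equilibrium defined by that state is transitive. The other is whether some new temperature, or some finite set of temperatures, governs the heat flow. Recently, cyclic heat exchange among three finite gases was reported in ordinary mechanics [11]. In the present paper we solve both problems in IS for all $q>0$, $q\ne1$, and show that every pattern of heat exchange occurs, for any number of systems.

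***The equilibrium state in IS.*** We set $k=1$. The entropy, normalization and internal energy are [1]

$$S=\frac{\sum_i p_i-1}{q-1},\qquad \sum_i p_i^q=1,\qquad U=\sum_i p_i^q\varepsilon_i. \tag{1}$$

A *system* means a list of $W$ levels $\varepsilon_i$, repetitions allowed, together with an energy $U$ lying strictly between the lowest level and the arithmetic mean of the levels. Arithmetic means over lists are denoted by $\langle\cdot\rangle$. As in Ref. [7], it is convenient to use the weights $P_i=p_i^q$ and the exponent $n=q/(1-q)$. Thus $n>0$ for $q<1$, and $n<-1$ for $q>1$. Define

$$\varphi(u)=[1-(1-q)u]_+^{\,n}, \tag{2}$$

where for $q>1$ only arguments with a positive bracket are used.

The entropy is strictly concave in $P$, so it has a unique maximizer at given $U$, called the equilibrium state. Every distribution

$$P_i=\varphi(\alpha+\beta\varepsilon_i)\Big/\sum_j\varphi(\alpha+\beta\varepsilon_j),\qquad\beta>0, \tag{3}$$

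is the equilibrium state at its own energy. To see this, put $C=(\sum_j\varphi(\alpha+\beta\varepsilon_j))^{-1/n}$. The derivative $\partial S/\partial P_i=P_i^{1/n}/[q(q-1)]$ equals

$$\frac{C[1-(1-q)(\alpha+\beta\varepsilon_i)]}{q(q-1)}$$

when $P_i>0$, and does not exceed it when $P_i=0$. Concavity then gives, for any other distribution $P'$ of energy $U'$,

$$S(P')-S(P)\le \frac{U'-U}{T},\qquad \frac1T=\frac{C\beta}{q}. \tag{4}$$

This $T$ is the temperature of Ref. [4]. Conversely, if an equilibrium state has no vanishing weight, Lagrange's condition shows that $P_i^{1/n}$ is affine in $\varepsilon_i$. Hence $P_i\propto|\sigma-\varepsilon_i|^n$ for some $\sigma$, which lies above all the levels when $q<1$.

We shall also need a *stability property*. Let $\lambda$ be a probability measure on $[0,L]^2$ such that $\varphi(x+y)\lambda$ has positive mass and, after normalization, gives $x+y$ a nonzero variance. Consider a sequence of finite systems whose states carry labels $(x,y)\in[0,L]^2$, and suppose that:

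- the empirical distributions of the labels converge weakly to $\lambda$;
- the levels are $E=x+y+o(1)$, uniformly;
- the internal energies converge to the mean of $x+y$ under $\varphi(x+y)\lambda$.

Then the equilibrium means of $x$ and $y$ converge to their means under $\varphi(x+y)\lambda$.

Indeed, $\partial_\beta\ln\varphi(\beta E)=-qE/[1-(1-q)\beta E]$ is strictly decreasing in $E$ wherever $\varphi>0$. So the mean of $x+y$ under $\varphi(\beta(x+y))\lambda$ is strictly decreasing in $\beta$ near $\beta=1$. Weak convergence and the intermediate value theorem show that the finite systems eventually have equilibrium states proportional to $\varphi(\beta E)$ with $\beta\to1$. These weights converge uniformly to $\varphi(x+y)$, and the assertion follows.

***The heat exchanged in a composite system.*** The derivation in Ref. [4] starts from the factorization $p_{ij}=p_i(A)p_j(B)$. Its conflict with an additive energy is known [12]. In fact, it cannot hold over a range of energies for any fixed levels $\varepsilon_{ij}$ that depend on both indices.

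An equilibrium state with positive weights factorizes only if the matrix $\sigma-\varepsilon_{ij}$ has rank one. Each $2\times2$ minor of this matrix is affine in $\sigma$. If the minors vanish at two values of $\sigma$, they vanish identically, and their slopes give $\varepsilon_{ij}=u_i+w_j$. But the minors are then $-(u_i-u_k)(w_j-w_l)$, which do not all vanish. Factorization with positive weights thus occurs at no more than one energy, and never for additive levels.

We therefore let the maximum-entropy principle determine the joint state. Two systems $A$ and $B$ in weak contact have levels $\varepsilon_i(A)+\varepsilon_j(B)$ and total energy $U_A+U_B$. If $P_{ij}=p_{ij}^q$ is their joint equilibrium state, the heat received by $A$ is

$$Q(A,B)=\sum_{ij}P_{ij}\,\varepsilon_i(A)-U_A=-Q(B,A). \tag{5}$$

The systems are in *thermal equilibrium* when $Q(A,B)=0$. The zeroth law is the statement

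$$Q(A,B)=Q(B,C)=0\quad\Longrightarrow\quad Q(A,C)=0, \tag{6}$$

which involves no definition of temperature. For $q=1$ it holds, because the joint Gibbs state is a product. We call a pair *regular* if all $P_{ij}>0$, that is, if the cutoff in Eq. (2) is inactive.

***The zeroth law of thermodynamics.*** We first test Eq. (6) at high temperature. Shift each spectrum so that $\langle\varepsilon\rangle=0$, and put

$$v=\langle\varepsilon^2\rangle,\qquad\gamma=\langle\varepsilon^3\rangle/v,\qquad\theta=-U/v>0. \tag{7}$$

Write $x,y$ for the levels of $A,B$. For small $\theta_A,\theta_B$, the joint state is proportional to $(1-u/n)^n$ with $u=t(x+y)$ and $t$ small. Here

$$\left(1-\frac un\right)^n=1-u+\frac{c_2}{2}u^2-\frac{c_3}{6}u^3+\frac{c_4}{24}u^4+\cdots,\qquad c_m=\prod_{j=1}^{m-1}\left(1-\frac jn\right). \tag{8}$$

The two systems are in equilibrium exactly when $\theta_A=tN_A/D$ and $\theta_B=tN_B/D$. Averaging Eq. (8) gives $D=1+\frac12c_2(v_A+v_B)t^2+O(t^3)$ and

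$$N_A=1-\frac{c_2}{2}\gamma_At+\frac{c_3}{6}\Big(\frac{\langle x^4\rangle}{v_A}+3v_B\Big)t^2-\frac{c_4}{24}\Big(\frac{\langle x^5\rangle}{v_A}+6\gamma_Av_B+4\gamma_Bv_B\Big)t^3+O(t^4), \tag{9}$$

with the symmetric expression for $N_B$. Put $J_{AB}=\gamma_Av_B-\gamma_Bv_A$. Taking logarithms, one obtains

$$\ln\frac{\theta_A}{\theta_B}=X_A(t)-X_B(t)+\frac{c_2c_3-c_4}{4}J_{AB}\,t^3+O(t^4), \tag{10}$$

where $X_A(t)=-\frac12c_2\gamma_At+\cdots$ is a cubic polynomial that depends only on the spectrum of $A$.

When $t$ is expressed in terms of $\theta_A$, the only term through third order that involves $B$ is $\frac12(c_2-c_3)v_B\theta_A^3$. It contributes $-\frac14c_2(c_2-c_3)\gamma_Av_B\theta_A^3$ to $X_A(t)$, and similarly for $X_B(t)$. Since $c_4-2c_2c_3+c_2^2=2(n-1)/n^3$, the equilibrium condition becomes

$$Y_A(\theta_A)-Y_B(\theta_B)=-\Lambda J_{AB}\,\theta_A^3+O(\theta_A^4),\qquad \Lambda=\frac{(1-q)^2(2q-1)}{2q^3}. \tag{11}$$

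Here $Y_A(\theta)=\ln\theta+O(\theta)$ depends only on the spectrum of $A$.

Now fix three spectra and a small $\theta_A=\theta$. Choose $\theta_B$ and $\theta_C$ so that $Q(A,B)=Q(B,C)=0$, and let $\theta_C^*$ be the value that would put $C$ in equilibrium with $A$. Applying Eq. (11) to the three pairs gives

$$\theta_C-\theta_C^*=\Lambda(J_{AB}+J_{BC}+J_{CA})\theta^4+O(\theta^5).$$

The heat $Q(A,C)$ is analytic near $\theta_A=\theta_C=0$, with linear part $v_Av_C(\theta_A-\theta_C)/(v_A+v_C)$. Consequently,

$$Q(A,C)=-\Lambda\,\frac{v_Av_C}{v_A+v_C}\,(J_{AB}+J_{BC}+J_{CA})\,\theta^4+O(\theta^5). \tag{12}$$

For the spectra $A=(-1,1)$, $B=(-2,2)$ and $C=(-1,-1,2)$, this reads

$$Q(A,C)=\frac{(1-q)^2(2q-1)}{q^3}\,\theta^4+O(\theta^5). \tag{13}$$

At $q=1/2$, on the other hand, the joint state of every regular pair is proportional to $1-t(x+y)$, and one has exactly

$$Q(A,B)=\frac{v_Av_B}{v_A+v_B}(\theta_A-\theta_B). \tag{14}$$

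Equations (13) and (14) give the first result.

**Result 1.** *For $q\ne1$, the zeroth law holds among regular pairs if and only if $q=1/2$. For all other $q\neq1$, it is violated by three two-level systems at arbitrarily high temperature.*

***Arbitrary patterns of heat flow.*** We next show that the heats exchanged among several systems obey no constraint except antisymmetry. The method of perturbing a uniform distribution, one pair at a time, is adapted from constructions of voting paradoxes [13] and intransitive dice [14].

If $n$ is a positive integer, take $L=1/(1-q)$. Otherwise take any $L>0$ with $2(1-q)L<1$. Let $\mu$ be the uniform probability measure on $I=[0,L]$, and define $U$ by

$$\iint(x-U)\,\varphi(x+y)\,d\mu(x)\,d\mu(y)=0. \tag{15}$$

Since $\varphi$ is nonincreasing and nonconstant, $0<U<L/2$. The integral over $x$ in Eq. (15) is continuous in $y$, so it vanishes at some $y^*\in(0,L)$. Thus $\psi(x)=\varphi(x+y^*)$ satisfies $\int(x-U)\psi\,d\mu=0$.

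For $f,g\in C(I)$, introduce the vector

$$\mathbf K(f,g)=\iint\big(1,\;x-U,\;y-U\big)\,\varphi(x+y)f(x)g(y)\,d\mu(x)\,d\mu(y). \tag{16}$$

Interchanging $f$ and $g$ interchanges its last two components, and $\mathbf K(1,1)=(z,0,0)$ with $z>0$. We call $f$ and $g$ *orthogonal* if $\mathbf K(f,g)=0$. The functions orthogonal to a given finite set form a subspace of finite codimension.

The key property is the following:

$$\mathbf K(V\times V)=\mathbb R^3\quad\text{for every subspace }V\subset C(I)\text{ of finite codimension}. \tag{17}$$

To prove it, consider a kernel $\mathcal K(x,y)=(a_0+a_1x+a_2y)\varphi(x+y)$ with $(a_0,a_1,a_2)\neq0$. Take distinct points $x_j\in(0,L)$, avoiding the single possible value at which the linear factor vanishes for all $y$. The functions $\mathcal K(x_j,\cdot)$ are linearly independent on $I$, as the following two cases show.

(i) If $n$ is a positive integer, $\mathcal K(x_j,y)$ vanishes for $y\ge L-x_j$ and is nonzero just below that point. In a linear relation, the term with the smallest $x_j$ could not be cancelled.

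(ii) Otherwise, a nontrivial linear relation continues analytically along the real axis up to the nearest of the points $y_j=1/(1-q)-x_j$ that occur in it. There exactly one term is singular, because a nonzero linear polynomial times $|y-y_j|^n$ has no analytic extension when $n$ is a noninteger or $n\le-2$. This is impossible.

Every such kernel therefore has infinite rank. A bilinear form that vanishes on $V\times V$ has finite rank, so no nontrivial combination of the components of $\mathbf K$ vanishes there. Hence the values of $\mathbf K$ on $V\times V$ span $\mathbb R^3$, for every $V$ of finite codimension.

We may now choose three pairs $(f_r,g_r)$ in $V$ successively, each orthogonal to the earlier pairs, so that the vectors $\mathbf K(f_r,g_r)$ form a basis. Since $\mathbf K(\sum_ru_rf_r,\sum_rg_r)=\sum_ru_r\mathbf K(f_r,g_r)$ for all real $u_r$, Eq. (17) follows.

Let $V_0$ consist of the functions $f$ that are orthogonal to $1$ and satisfy $\int hf\,d\mu=0$ for

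$$h\in\{1,\;x,\;\psi,\;x\psi,\;x^2\psi,\;\psi^{1/q}\}. \tag{18}$$

Let $M$ be any real antisymmetric $N\times N$ matrix. For each pair $a<b$ in turn, use Eq. (17) to choose $f_{ab},f_{ba}\in V_0$, orthogonal to all the functions chosen for earlier pairs, with

$$\mathbf K(f_{ab},f_{ba})=(0,M_{ab},-M_{ab}).$$

For small $\eta>0$, the measures $\mu_a=(1+\eta\sum_{b\neq a}f_{ab})\mu$ are probability measures with positive densities. They give the functions (18) the same averages as $\mu$ does. For $a\ne b$, all the cross terms vanish, and

$$\iint(1,\;x-U,\;y-U)\,\varphi(x+y)\,d\mu_a(x)\,d\mu_b(y)=(z,\;\eta^2M_{ab},\;-\eta^2M_{ab}). \tag{19}$$

To pass to finite spectra we use the theorem of Seymour and Zaslavsky [15]: given a probability measure of full support on a compact interval and finitely many continuous functions, there is a finite set of points whose arithmetic means reproduce the averages of all those functions.

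Replace $\mu_1,\ldots,\mu_N$ by such sets, one at a time. At step $a$, preserve the averages of the functions (18) and of

$$x\mapsto\int(1,\;x-U,\;y-U)\,\varphi(x+y)\,d\mu_b(y),\qquad b\neq a,$$

where $\mu_b$ denotes the current measure. Equation (19) is unchanged at every step. Finally, repeat each set a suitable number of times so that all the lists have the same length $W$.

Assign the energy $U$ to each list, and call the resulting systems $A_a$. They are admissible: the mean level is $L/2>U$, and the weights $\psi$ give mean energy $U$ with positive variance. By Eq. (3), the equilibrium state of each $A_a$ is proportional to $\psi$. Equations (1), (4) and (18) then show that all the systems have the same $S$ and $T$.

By Eq. (19), the joint distribution proportional to $\varphi(x+y)$ has energy $2U$. It is therefore the equilibrium state of the pair, and

$$Q(A_a,A_b)=\eta^2M_{ab}/z. \tag{20}$$

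Multiplying all energies by $z/\eta^2$ leaves the weights unchanged and yields the main result.

**Result 2.** *For every $q>0$, $q\ne1$, and every real antisymmetric matrix $M$, there are finite systems $A_1,\ldots,A_N$, with the same number of states, internal energy, entropy and temperature, such that*

$$Q(A_a,A_b)=M_{ab}\quad\text{for all }a,b. \tag{21}$$

*Unless $q\in\{1/2,2/3,3/4,\ldots\}$, all the pairs can be taken regular, with weights arbitrarily close to uniform.*

The last assertion follows by taking $L$ small. In particular, every graph occurs as a pattern of thermal equilibrium, and every tournament occurs as a pattern of "hotter than". The exception $q=1/2$ disappears once the cutoff is allowed.

***The number of temperatures.*** One might still hope to describe the heat flow with several temperatures. Let $\Theta$ assign a point of $\mathbb R^d$ to every system, continuously in the levels and in $U$ for each fixed $W$. We say that $\Theta$ *predicts the heat flow* on a class of pairs if, on that class, the sign of $Q(A,B)$ is a function of $\Theta(A)$ and $\Theta(B)$. We seek the least possible $d$.

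Lower bounds come from the Borsuk-Ulam theorem [16], by which a continuous map from the sphere $\mathbb S^{m-1}$ to $\mathbb R^{m-1}$ takes equal values at some pair of antipodes. Suppose that $A(\xi)$, $\xi\in\mathbb S^{m-1}$, is a continuous family with fixed $W$, and that $B_1,\ldots,B_m$ are partners such that

$$\text{for each }\xi\text{ there is an }l\text{ with}\quad Q(A(\xi),B_l)\,Q(A(-\xi),B_l)<0. \tag{22}$$

Then $\Theta(A(\xi))\neq\Theta(A(-\xi))$ for all $\xi$, and so $d\ge m$.

For any $m$, Eq. (17) provides mutually orthogonal pairs $(f_l,g_l)$ in $V_0$, $l=1,\ldots,m$, with $\mathbf K(f_l,g_l)=(0,1,-1)$. For small $\eta$, let the levels of $A(\xi)$ and $B_l$ be the $i/W$ quantiles, $i=1,\ldots,W$, of

$$\Big(1+\eta\sum_l\xi_lf_l\Big)\mu\qquad\text{and}\qquad(1+\eta g_l)\mu,$$

respectively. Give all these systems the energy $U$. They are admissible for large $W$, and the quantiles depend continuously on $\xi$. The stability property, applied along convergent sequences of $\xi$, gives

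$$Q(A(\xi),B_l)\to\eta^2\xi_l/z\qquad(W\to\infty), \tag{23}$$

uniformly on the sphere. Since some $|\xi_l|\ge m^{-1/2}$, Eq. (22) holds for large $W$. Thus no finite $d$ suffices. If $n$ is not a positive integer, these pairs are regular for large $W$.

It remains to treat regular pairs when $n$ is a positive integer. For $n=1$, Eq. (14) gives $d=1$. Let $n\ge2$, and from now on measure the levels $x,y$ from $U_A,U_B$, respectively.

The joint state is proportional to $(\sigma-x-y)^n$, where $\sigma>\max(x+y)$ solves

$$\langle(x+y)(\sigma-x-y)^n\rangle=0. \tag{24}$$

This equation, and the value of $Q$ at given $\sigma$, involve only the first $n+1$ moments of $x$ and of $y$. If two regular pairs have the same moments, the larger of their two roots $\sigma$ gives a state of the form (3) for both pairs, and so their heats agree. Hence $d\le n+1$.

For the reverse inequality, fix a system $A$ with at least $n+1$ distinct levels that forms a regular pair with its own copy. Any $U_A$ close to the mean level will do. Write $m_k=\langle x^k\rangle$, so that $m_1>0$ and $v=m_2-m_1^2>0$. Let $\mathcal H$ be the space of polynomials $R$ of degree at most $n$ with $\langle xR(x)\rangle=0$.

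Given a nonconstant list $w$ with $\min w>\max x$, put

$$R(x)=\langle(w-x)^n\rangle_w,\qquad R_1(x)=\langle w(w-x)^n\rangle_w,\qquad\sigma=\langle R_1\rangle/\langle R\rangle. \tag{25}$$

If $R\in\mathcal H$, the weights $(w-x)^n$ give zero mean to both $x$ and $y=\sigma-w$. The list $y$ then defines a regular partner $B$ with $Q(A,B)=0$.

The copy of $A$ is one such partner. Near it, the first $n+1$ moments of $w$ vary freely, because their Jacobian is of Vandermonde type. The first $n$ moments are equivalent to $R$. The last one changes only the constant term of $R_1$, and hence changes $\sigma$. Thus $\sigma$ varies freely, while $R$ ranges over an open set of the elements of $\mathcal H$ with leading coefficient $(-1)^n$.

Now vary the levels of $A$ at fixed $U_A$. The variation defines a linear functional $\ell(f)=\delta\langle f(x)\rangle$ on polynomials of degree at most $n+1$, with $\ell(1)=0$. Again by the Vandermonde determinant, every such $\ell$ occurs.

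The joint weights become $(w+\tau-x)^n$. The shift $\tau$ is smooth by the implicit function theorem, since the mean energy has a positive derivative with respect to $\tau$. If $\delta Q(A,B)=0$, the variations of both $\langle x(w+\tau-x)^n\rangle$ and $\langle(\sigma-w)(w+\tau-x)^n\rangle$ vanish. With $\omega_0(R)=\langle R'\rangle$ and $\omega_1(R)=\langle xR'\rangle$, this means

$$\ell(xR)=\omega_1\,\delta\tau,\qquad\sigma\ell(R)-\ell(R_1)=(\sigma\omega_0-\langle R_1'\rangle)\,\delta\tau. \tag{26}$$

Suppose that $\delta Q=0$ for all the above partners. Eliminating $\delta\tau$ and comparing the coefficients of $\sigma$ gives

$$\omega_1(R)\,\ell(R)=\omega_0(R)\,\ell(xR). \tag{27}$$

This identity is homogeneous and quadratic in $R$, so it extends to all of $\mathcal H$.

On the elements $R_0=m_2-m_1x$ and $m_1x^2-m_3$ of $\mathcal H$, the pair $(\omega_0,\omega_1)$ takes the values $(-m_1,-m_1^2)$ and $(2m_1^2,2m_1m_2)$. These are independent because $v>0$. So $\omega_0$ and $\omega_1$ are not proportional, and unique factorization in Eq. (27) gives a constant $\kappa$ such that

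$$\ell(R)=\kappa\,\omega_0(R),\qquad\ell(xR)=\kappa\,\omega_1(R)\qquad(R\in\mathcal H). \tag{28}$$

The functional $\ell_*(f)=\ell(f)-\kappa\langle f'\rangle$ vanishes on $\mathcal H$ and on the constants. Since $1\notin\mathcal H$, it vanishes on every polynomial of degree at most $n$. Equation (28) also gives $\ell_*(xR)=-\kappa\langle R\rangle$ on $\mathcal H$. As $xR_0$ has degree $2\le n$, we obtain $\kappa v=0$, and so $\kappa=0$. Thus $\ell$ vanishes in degrees up to $n$, and also on $xR$ for an $R\in\mathcal H$ of degree $n$. Therefore $\ell=0$.

It follows that there are $n+1$ partners $B_l$ for which the differentials of $Q(\cdot,B_l)$ at $A$ are independent. The submersion theorem provides a continuous family with $Q(A(\xi),B_l)=\eta\xi_l$ for a small $\eta>0$, all the pairs remaining regular. Equation (22) now gives $d\ge n+1=1/(1-q)$.

**Result 3.** *For $q>0$, $q\neq1$, no finite number of continuous state variables predicts the heat flow for all pairs. For regular pairs, the least number is*

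$$d(q)=\begin{cases}1,&q=1/2,\\[2pt] 1/(1-q),&q=2/3,\ 3/4,\ 4/5,\ldots,\\[2pt] \infty,&\text{otherwise}.\end{cases} \tag{29}$$

***Nonadditive expressions of the energy.*** Suppose now that the composite levels are $F(\varepsilon_i(A),\varepsilon_j(B))$. We require only that $F$ be symmetric and differentiable at one point $(e,e)$, with partial derivatives $c>0$ there. This includes $F(u,w)=u+w+\lambda_0uw$ for constant $\lambda_0$, and the smooth increasing rules generated by a common formal logarithm [8]. The conserved energy may be taken either as the mean of $F$ in the initial product state or as $F(U_A,U_B)$. Let $Q_F(A,B)$ be the change in the mean of $\varepsilon_i(A)$ during the contact.

Take the systems of Eq. (20), replacing their levels by $e+\delta x_i$ and their energy by $e+\delta U$, with $\delta>0$. They still share $W$, $U$, $S$ and $T$. Uniformly on $I\times I$,

$$\frac{F(e+\delta x,e+\delta y)-F(e,e)}{c\,\delta}=x+y+o(1)\qquad(\delta\to0). \tag{30}$$

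On the same scale, either choice of conserved energy tends to $2U$. An increasing affine change of all energies does not alter the equilibrium state.

The limiting joint state has nonzero energy variance, since it populates the lowest level and has a mean above that level. The stability property therefore gives

$$Q_F(A_a,A_b)/\delta\to\eta^2M_{ab}/z. \tag{31}$$

In the same way, taking $\delta=1/W$ in the quantile construction gives Eq. (23) with $Q_F/\delta$ in place of $Q$.

**Result 4.** *For every $q>0$, $q\ne1$, and every such rule $F$, each tournament is realized by systems of equal temperature: along every arrow, one system loses energy and the other gains it. No finite number of continuous state variables predicts the sign of $Q_F$.*

***Discussion.*** The earlier positive conclusions rest on additional assumptions. In Ref. [4], factorization and equality of the temperatures are both imposed, so the calculation is a consistency check, as its authors stress. The energy rules of Refs. [3, 4] depend on the temperature, and we have seen that fixed levels cannot produce factorization over a range of energies.

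If the entropy is maximized only over product states with additive energy, the equilibrium condition is equality of $T\sum_ip_i$, the analogue of the physical temperature of Ref. [5]. That condition is transitive, but the product state is not the maximum of the entropy. The systems in Result 2 share this temperature too, and still exchange the prescribed heats. Likewise, the constructions of Refs. [8, 9] are valid under their postulated composition laws, which do not describe the correlated maximizer used in Eq. (5). Reference [10] changes the state space of the composite and lies outside the present setting.

References [6, 7] found that particular temperatures fail to equalize. Results 2 and 3 exclude every replacement, including any finite set of continuous state variables. The three-body cycles of Ref. [11] arise from finite-size effects in ordinary mechanics. Here the setting is one in which the $q=1$ theory has no cycles at any size, and all patterns of exchange are obtained as soon as $q\ne1$.

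The entropy in Eq. (1) is an increasing function of both the Tsallis and the Rényi entropy of index $1/q$ of the weights $P_i$. All four results therefore apply to those entropies with ordinary mean energies.

It should be noted that the contact is assumed to end in the joint maximum-entropy state, and that the results concern finite systems. The heats constructed in Result 2 may be small compared with the width of the spectra, and we have not estimated the required $W$. No claim is made about the thermodynamic limit of a particular material.

***Conclusions.*** When the state of a composite system is determined by the entropy of IS itself, the zeroth law can be decided, and it is false for every $q>0$, $q\neq1$. Systems of equal temperature, energy and entropy can exchange any antisymmetric matrix of heats, and smooth nonadditive energy rules do not remove the cycles. Without the cutoff, the zeroth law survives only at $q=1/2$, and the exact number of state variables needed to predict the heat flow is given by Eq. (29).

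**References**

[1] Q. A. Wang, Chaos, Solitons and Fractals 12 (2001) 1431.

[2] C. Tsallis, J. Stat. Phys. 52 (1988) 479.

[3] Q. A. Wang, Incomplete nonextensive statistics and zeroth law of thermodynamics, arXiv:cond-mat/0009347.

[4] Z. Huang and J. Chen, Nonextensibility of internal energy in incomplete statistics and the zeroth law of thermodynamics, arXiv:cond-mat/0702039.

[5] S. Abe, S. Martínez, F. Pennini and A. Plastino, Phys. Lett. A 281 (2001) 126.

[6] M. Nauenberg, Phys. Rev. E 67 (2003) 036114.

[7] A. S. Parvan and T. S. Biró, Equilibrium statistical mechanics for incomplete nonextensive statistics, arXiv:1003.5630.

[8] T. S. Biró and P. Ván, Zeroth law compatibility of non-additive thermodynamics, arXiv:1102.0536.

[9] H. J. Jensen, P. Jizba and P. Tempesta, Universality classes, thermodynamics of group entropies, and black holes, arXiv:2603.02385.

[10] J. A. S. Lima and M. H. Benetti, Deriving Tsallis entropy from first principles, arXiv:2611.12441.

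[11] Thermodynamics of finite systems with arbitrary dynamics, arXiv:2612.40877, Sec. V.

[12] Q. A. Wang et al., How to proceed with nonextensive systems at equilibrium?, arXiv:cond-mat/0304178.

[13] D. C. McGarvey, Econometrica 21 (1953) 608.

[14] E. Akin, Generalized intransitive dice: mimicking an arbitrary tournament, arXiv:1901.09477.

[15] P. D. Seymour and T. Zaslavsky, Adv. Math. 52 (1984) 213.

[16] K. Borsuk, Fund. Math. 20 (1933) 177.
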